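# Rainbow cycles of every possible multiplicity in the flip graph of triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $r$-rainbow cycle in the flip graph of triangulations of a convex $n$-gon is a cycle along which every diagonal is inserted exactly $r$ times. We prove that, for all sufficiently large $n$, such a cycle exists if and only if its length $rn(n-3)/2$ does not exceed the number of triangulations. We also prove that, for large $n$, the triangulations have a balanced cyclic Gray code.

## 1. Introduction

Let $G_n$ be the graph whose vertices are the triangulations of a convex $n$-gon, two of them being adjacent if they differ in one diagonal. This is the graph of the associahedron. The numbers of triangulations and of diagonals are
$$N=\frac1{n-1}\binom{2n-4}{n-2},\qquad D=\frac{n(n-3)}2 .$$
An *$r$-rainbow cycle* is a cycle of $G_n$, without repeated vertices, along which every diagonal is inserted exactly $r$ times. It has length $rD$, so necessarily
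$$r\le N/D=\Theta(4^nn^{-7/2}).$$

**Previous results.** Felsner, Kleist, Mütze and Sering [2] introduced rainbow cycles. They proved that $G_n$ has a 1-rainbow cycle for $n\ge4$ and a 2-rainbow cycle for $n\ge7$, and they asked about larger $r$. Akitaya, Cardinal, Felsner, Kleist and Lauff [1] extended the case $r=1$ to all generalized associahedra.

The strongest result I know for large $r$ is due to Lauff and Tiemens [4]. They construct a $4j$-rainbow cycle whenever
$$1\le j\le \frac{2^{m-1}}{63\binom{m-1}{6}}-2,\qquad m=\Big\lceil\frac{n-4}2\Big\rceil .$$
These cycles are exponentially long, but they visit an exponentially small fraction of the triangulations.

It is classical that $G_n$ is Hamiltonian for $n\ge5$ (Lucas [6]; Hurtado and Noy [3]). Balanced Gray codes, a motivation for [2], are known for bitstrings and for permutations (see [4]). To my knowledge they were not known for triangulations.

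**New results.** For large $n$, the counting bound is the only obstruction.

**Theorem 1.** *There is $n_0$ such that, for all $n\ge n_0$ and all integers $r\ge1$, the graph $G_n$ has an $r$-rainbow cycle if and only if $r\le N/D$.*

Section 3 proves this for $r\le2^{n/5}$. The remaining values follow by taking $b_e=r$ in the next theorem.

**Theorem 2.** *Let $n$ be sufficiently large and let $2^{n/5}\le L\le N$. Let $(b_e)$ be integers indexed by the diagonals, with $\sum_e b_e=L$ and $|b_e-L/D|\le n^{-40}L$ for all $e$. Then $G_n$ has a cycle of length $L$ along which each diagonal $e$ is inserted exactly $b_e$ times.*

The case $L=N$ gives a balanced Gray code.

**Corollary 3.** *For sufficiently large $n$, the graph $G_n$ has a Hamilton cycle along which every diagonal is inserted $\lfloor N/D\rfloor$ or $\lceil N/D\rceil$ times.*

I have not estimated $n_0$.

**Outline of the proof of Theorem 2.** We partition the triangulations into hypercubes (Section 4). A stopping rule for a Markov chain tells us how often to use each direction of each cube (Section 5). Reflected Gray codes realize these frequencies approximately (Section 6). The few triangulations in unsuitable cubes are covered by one separate cycle (Section 7). Finally, we merge the cycles and remove the remaining error by local switches (Section 8).

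## 2. Conventions

Throughout, $n$ is large, the polygon has vertices $1,\dots,n$ (modulo $n$) in clockwise order, and
$$k=\lceil(\log n)^2\rceil .$$
The symbol $\varepsilon$ denotes a quantity that is $O(n^{-a})$ for every fixed $a$, uniformly in all other parameters. It may change from one occurrence to the next. For example, $2^{-k/3}$ and $2^{k-\sqrt n}$ are such quantities. We write $x=y\pm z$ for $|x-y|\le z$, coordinatewise for vectors.

Let $c_s$ be the number of triangulations of an $(s+1)$-gon, with $c_1=1$. We use these standard facts about Catalan numbers:

- $c_s=\Theta(4^ss^{-3/2})$ and $\sum_{s\ge1}2c_s4^{-s}=1$.
- The ratio $c_{s+1}/c_s=(4s-2)/(s+1)$ is increasing and less than $4$.
- $c_{s+1}=\int_0^4x^s\,d\nu(x)$, where $d\nu=\frac1{2\pi}\sqrt{(4-x)/x}\,dx$.

The *direction* of an edge of $G_n$ is the quadrilateral in which the flip takes place. For a quadrilateral $q$, let $\chi(q)\in\mathbb Z^D$ be the indicator vector of its two diagonals. Along a cycle $C$, each diagonal is removed as often as it is inserted. The vector of insertion counts is therefore
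$$A(C)=\tfrac12\sum_{\text{edges of }C}\chi(\text{direction of the edge}).$$

If two disjoint cycles contain opposite edges of a 4-cycle, we *merge* them by replacing these edges with the other two edges of the 4-cycle. This preserves the total length and changes the total count vector by $O(1)$. For this purpose a doubled edge counts as a cycle of length 2.

## 3. Small values of $r$

We move triangulations with two ears around the polygon, as in [1, 2, 4], and use randomness to avoid repetitions.

**Proposition 4.** *If $1\le r\le2^{n/5}$, then $G_n$ has an $r$-rainbow cycle.*

*Proof.* Consider the integer points $(x,\ell)$ with $2\le\ell\le n-2$ and $x\equiv\ell\pmod2$. Such a point represents the diagonal with ends $(x-\ell)/2$ and $(x+\ell)/2$. The representatives of a diagonal form one orbit of $\gamma(x,\ell)=(x+n,n-\ell)$.

A *slice* consists of one point $(h(\ell),\ell)$ for each $\ell$, with $|h(\ell+1)-h(\ell)|=1$. The corresponding intervals are nested, so a slice represents a triangulation whose dual tree is a path. The slice can be recovered from this triangulation and the point with $\ell=2$, which represents one of the two ear diagonals. Hence two slices represent the same triangulation exactly when they differ by a power of $\gamma$. Their mean heights then differ by the corresponding multiple of $n$.

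Raising one value of $h$ by 2, so that the result is again a slice, is a flip that inserts the diagonal of the new point.

Let $\mathcal H_t$ be the set of slices with $h(\ell)=t$ for $\ell\equiv t\pmod 2$ and $h(\ell)\in\{t-1,t+1\}$ otherwise. Then $\gamma\mathcal H_t=\mathcal H_{t+n}$. Fix integers $0=t_0<\dots<t_S=rn$ with consecutive differences 2 or 3. Choose $g_i\in\mathcal H_{t_i}$ independently and uniformly for $i<S$, and put $g_S=\gamma^rg_0$. Note that $g_i\le g_{i+1}$.

In *stage* $i$ we move from $g_i$ to $g_{i+1}$. We insert the points $(x,\ell)$ with $g_i(\ell)<x\le g_{i+1}(\ell)$ in lexicographic order of $(x+\ell,x)$. Both $(x-1,\ell-1)$ and $(x-1,\ell+1)$ precede $(x,\ell)$ in this order, so every intermediate configuration is a slice.

The stages form a closed walk in $G_n$. The region strictly above $\gamma^jg_0$ and weakly below $\gamma^{j+1}g_0$ meets each orbit once. Hence the walk inserts every diagonal exactly $r$ times.

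It remains to exclude repetitions. Within two cyclically consecutive stages, the mean height increases strictly, and by less than $n$ in total. So no triangulation repeats there.

Any other two stages are independent. Every slice of stage $i$ agrees with $g_{i+1}$ to the left of some window of at most six values of $\ell$, and with $g_i$ to the right of it. Thus a fixed slice occurs in stage $i$ with probability $O(n2^{-n/2})$. A triangulation has at most one representing slice in the height range of a given stage, and each stage has $O(n)$ steps. The probability of a repetition is therefore
$$O(S^2n^22^{-n/2})=O(r^2n^42^{-n/2})<1.\qquad\square$$

## 4. A partition into hypercubes

Let $P$ be a triangle or quadrilateral on the vertices of the polygon. The *span* of a side of $P$ is the number of polygon edges on the arc that this side cuts off from $P$. The *type* of $P$ is the clockwise cyclic sequence of its spans.

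A triangle is *fat* if all its spans are at least 3. A quadrilateral is *thin* if its type is
$$(1,x,1,y)\ \text{ with } x,y\ge1,\qquad\text{or}\qquad(1,x,2,y)\ \text{ with } x\ge1,\ y\ge2 .$$
No three vertices of a thin quadrilateral form a fat triangle.

The *length* of a diagonal is the number of edges on the shorter of its two arcs. For $2\le\ell\le n/2$, an *$\ell$-quadrilateral* is one of type $(1,\ell-1,1,n-\ell-1)$. Both its diagonals have length $\ell$.

Let $q$ be a thin quadrilateral formed by two triangles of a triangulation $T$. We call $q$ *active* in $T$ if the following holds for each side of $q$ of span at least 8: in the triangle of $T$ across that side, both other sides have span at least 4. Such a triangle is fat. This definition is invariant under rotations of the polygon.

The *markers* are the fat triangles
$$M_i=\{6i+1,\,6i+4,\,6i+7\},\qquad 0\le i<\lfloor n/13\rfloor .$$
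If $T$ contains $M_i$, we call $\{6i+1,\dots,6i+4\}$ a *marker quadrilateral* of $T$. It is thin but not active.

Let $\operatorname{Dir}(T)$ be the set of active and marker quadrilaterals of $T$. In each of them, every side of span at least 8 borders a fat triangle.

**Lemma 5.** *Distinct members of $\operatorname{Dir}(T)$ share no triangle. Flipping one of them changes neither the set of active quadrilaterals nor the set of markers.*

*Proof.* Suppose that distinct $q,q'\in\operatorname{Dir}(T)$ share a triangle of type $(u,v,w)$. We may assume that $q$ extends it across the side of span $u$, and $q'$ across the side of span $v$. Then $u,v\ge2$. The two added triangles are not fat, so $u,v\le7$ and $w\ge n-14$.

The types of $q$ and $q'$ have the forms $(u_1,u_2,v,w)$ and $(u,v_1,v_2,w)$. In a thin quadrilateral, the sides next to a side of span greater than 2 have span at most 2. Hence $u=v=2$, and $q'$ has type $(1,w,2,1)$. This type is not thin, a contradiction.

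Flipping a member of $\operatorname{Dir}(T)$ therefore preserves all the other members as quadrilaterals, and it preserves the set of fat triangles. So the markers are unchanged and active quadrilaterals stay active. Applying this to the reverse flip shows that no new ones arise. $\square$

Flipping arbitrary subsets of $\operatorname{Dir}(T)$ thus produces a hypercube in $G_n$, and these hypercubes partition the vertex set. We call them the *cubes*, and write $|Q|$ for the number of vertices of a cube $Q$. Two distinct cubes are *adjacent* if an edge of $G_n$ joins them.

**Lemma 6.** *Let $T\in Q$ and $T'\in Q'$ be adjacent, with $Q\ne Q'$. There is a set $F$ of common directions of $Q$ and $Q'$, missing at most six directions of each, such that flipping any subset of $F$ in both $T$ and $T'$ gives adjacent triangulations. Consequently, each cube is adjacent to at most $64n$ cubes.*

*Proof.* Let $f$ be the direction of $TT'$. At most six triangles of $T$ lie in $f$ or border $f$. Let $F$ consist of the members of $\operatorname{Dir}(T)$ containing none of them. Membership in $\operatorname{Dir}$ depends only on the quadrilateral and its neighbouring triangles, so $T'$ gives the same set $F$. Flips in $F$ commute with the flip in $f$.

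Each cube adjacent to $Q$ thus receives at least $|Q|/64$ of the at most $n|Q|$ edges leaving $Q$. $\square$

A triangulation is *good* if it contains at least $\sqrt n$ markers, and *bad* otherwise. Let $\mathcal B$ be the set of bad triangulations. Put $\ell_0=\lfloor n^{1/4}\rfloor$, and let $\mathcal O$ be the set of triangulations having an active $\ell$-quadrilateral for every $2\le\ell\le\ell_0$.

Both $\mathcal B$ and $\mathcal O$ are unions of cubes. A cube is *regular* if it is good and contained in $\mathcal O$. Every good cube has at least $2^{\sqrt n}$ vertices.

**Lemma 7.** *All but $\varepsilon N$ triangulations lie in regular cubes.*

*Proof.* Take $J$ edge-disjoint boundary arcs with $s$ edges each, where $Js\le n/2$. For each arc, specify $b$ triangulations of the $(s+1)$-gon that it spans. Let $X(T)$ count the arcs on which $T$ contains a specified triangulation.

For any $i$ given arcs, exactly $b^ic_{n-1-i(s-1)}$ triangulations do so on all of them. Expanding $2^{-X}$ as a product over the arcs gives
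$$\sum_T2^{-X(T)}=\int_0^4x^{n-2-J(s-1)}\Big(x^{s-1}-\frac b2\Big)^Jd\nu\le c_{n-1-J(s-1)}\Big(4^{s-1}-\frac b2\Big)^J .$$
The inequality uses $b\le4^{s-1}$. So, for uniformly random $T$,
$$\mathbb E\,2^{-X}=O(e^{-pJ/2}),\qquad p=b\,4^{-(s-1)}.\tag{1}$$

For the markers, take $s=6$ and $b=4$. Markov's inequality gives $|\mathcal B|/N\le2^{\sqrt n}e^{-\Omega(n)}$.

For $2\le\ell\le\ell_0$, take $s=\ell+5$ and $J=\lfloor n/(2s)\rfloor$. Label an arc $0,\dots,\ell+5$. Specify the triangulations containing the quadrilateral $\{0,1,\ell,\ell+1\}$, the triangle $\{0,\ell+1,\ell+5\}$ and, if $\ell\ge9$, the triangle $\{1,5,\ell\}$. The quadrilateral is then active, and $p=\Omega(\ell^{-3/2})$. By (1), $\Pr(X=0)\le e^{-\Omega(n^{3/8})}$. A union bound over $\ell$ finishes the proof. $\square$

## 5. Choosing the frequencies

**Lemma 8.** *For every regular cube $Q$ there is a random sequence $(\tau_1,\dots,\tau_k)$ of distinct active directions of $Q$ with the following properties.*

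1. *All the $\tau_p$ have the same distribution $w_Q$.*
2. *$\Pr(\tau_1=q,\ \tau_2=q')\ge n^{-4}$ for all distinct active directions $q,q'$ of $Q$.*
3. *With $\mathbf 1$ denoting the all-ones vector,*
$$\sum_{Q\text{ regular}}\frac{|Q|}N\sum_qw_Q(q)\frac{\chi(q)}2=\frac1D\mathbf 1\pm\varepsilon .$$

*Proof.* Let $\eta=n^{-2}$, and let $D_\ell$ be the number of diagonals of length $\ell$. Choose $T\in\mathcal O$ uniformly, then an active quadrilateral of $T$ uniformly, and then one of its two diagonals uniformly. Let $\sigma_\ell$ be the probability that this diagonal has length $\ell$. Define
$$\pi_\ell=\frac{D_\ell/D-\eta\sigma_\ell}{1-\eta}\qquad(2\le\ell\le n/2).$$
These numbers sum to 1. Uniformly, $\pi_\ell=(2+o(1))/n$, except that $\pi_{n/2}=(1+o(1))/n$ for even $n$.

We now describe a rule that selects an active $\ell$-quadrilateral of a uniformly random triangulation with probability $\pi_\ell\pm\varepsilon$.

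**The descent.** Let $T$ be uniform among all $N$ triangulations. Start at the chord $(1,n)$. At a chord $(i,j)$ of *size* $j-i\ge2$, reveal the triangle $\{i,m,j\}$ of $T$ with $i<m<j$. Move to the larger of $(i,m)$ and $(m,j)$, breaking ties in a fixed way.

Given the past, the triangulation under the current chord is uniform. So the sizes form a Markov chain with transition probabilities
$$P(j,s)=2c_sc_{j-s}/c_j\qquad(j/2<s<j).$$
The probability is half this value for $s=j/2$, and zero for $s<j/2$.

Since $c_{s+1}/c_s$ increases, $P(j,s)$ is nondecreasing in $s<j$. Hence
$$P(j,\le s):=\sum_{s'\le s}P(j,s')\le\lceil s/2\rceil\,P(j,s)\qquad(s<j).\tag{2}$$
Also,
$$P(s+i,s)\ge\alpha_i:=2c_i4^{-i}\qquad(1\le i<s).\tag{3}$$
The $\alpha_i$ decrease, sum to 1, and are $\Theta(i^{-3/2})$.

Label a step $\mathsf L_i$ or $\mathsf R_i$ if it discards $i$ polygon edges at the left or right end, respectively. From a size greater than $2i$, each of these labels has probability at least $4^{-i}$. An *$\ell$-pattern* is a run of four steps $\mathsf L_4\mathsf L_1\mathsf R_1\mathsf R_4$ from size $\ell+5$ to size $\ell-5$, where $\ell_0<\ell\le n/2$. Its two middle triangles form an active $\ell$-quadrilateral.

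**The stopping rule.** On completing an $\ell$-pattern, stop with probability $\theta_\ell$ and output that quadrilateral. We choose the $\theta_\ell$ in decreasing order of $\ell$, so that the overall probability of this stop is exactly $\pi_\ell$. We must show that this is possible.

Let $v_s$ be the probability that the process reaches size $s$ and does not stop there. Put $K=4^{11}k$. We claim that
$$v_s\ge K/n\qquad(\ell_0\le s\le n-1).\tag{4}$$
A stop occurs only after a step $\mathsf R_4$, so no stop interrupts a pattern. An $\ell$-pattern is therefore completed with probability at least $4^{-10}v_{\ell+5}$. Thus (4) for $s=\ell+5$ allows us to choose $\theta_\ell$, and it gives $\theta_\ell\le1/k$. Since $v_s$ depends only on the $\theta_\ell$ with $\ell\ge s+5$, we may prove (4) by downward induction.

First let $s\ge n/2$. No stop has occurred yet. A triangulation has at most one chord of size $s$, and the descent visits it if it exists. Hence
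$$v_s=(n-s)c_sc_{n-s}/c_{n-1}=\Omega(n^{-1/2})\ge K/n .$$

Now let $\ell_0\le s<n/2$. The process reaches size $s$ with probability $u_s=\sum_{j>s}v_jP(j,s)$, and $v_s\ge u_s-2.1/n$. The probability that it does not stop at any size greater than $s$ is
$$\sum_{j>s}v_jP(j,\le s)=1-\sum_{\ell>s+5}\pi_\ell\ \ge\ 1.9\,s/n.\tag{5}$$
Choose $t=O(K^2)$ with $\sum_{i\le t}\alpha_i\ge1-1/K$. There are two cases.

- Suppose that $\sum_{i=1}^t v_{s+i}\ge0.1\,s/n$. Then (3) gives $u_s\ge0.1\,\alpha_ts/n\ge(K+3)/n$, because $s\ge\ell_0$ while $K$ and $1/\alpha_t$ are polylogarithmic.
- Otherwise, the terms with $j>s+t$ contribute at least $1.8\,s/n$ to (5). By (2), they contribute at least $3.5/n$ to $u_s$. By (3) and induction, the terms with $s<j\le s+t$ contribute at least $(K-1)/n$. So $u_s\ge(K+2.5)/n$.

In both cases (4) follows.

The process reaches size 1 without stopping with probability $\sum_{\ell\le\ell_0}\pi_\ell$. In that event, choose $\ell\le\ell_0$ with probability proportional to $\pi_\ell$, and output an active $\ell$-quadrilateral if there is one. For $T\in\mathcal O$ there always is one.

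Given $T$, any particular quadrilateral is output with probability at most $\max\{1/k,\,O(1/\ell_0)\}=1/k$. Finally, symmetrize the rule: apply it to a uniformly random rotation of $T$, and rotate the output back.

**The sequences.** For a regular cube $Q$, let $w'_Q$ be the distribution of the output conditional on $T\in Q$. It is supported on the active directions of $Q$, and all its values are at most $1/k$.

Divide a circle of circumference 1 into half-open arcs of lengths $w'_Q(q)$. With probability $1-\eta$, take a uniform point $U$ on the circle and let $\tau_p$ be the direction whose arc contains $U+p/k$. These $k$ directions are distinct, and each has distribution $w'_Q$. With probability $\eta$, take instead a uniformly random sequence of $k$ distinct active directions. Properties 1 and 2 follow.

Both the symmetrized rule and the experiment defining $\sigma_\ell$ are rotation-invariant, and rotations act transitively on the diagonals of each length. By Lemma 7, restricting to regular cubes changes probabilities by at most $\varepsilon$. So the coordinate in property 3 of a diagonal of length $\ell$ is
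$$\frac{(1-\eta)\pi_\ell+\eta\sigma_\ell}{D_\ell}\pm\varepsilon=\frac1D\pm\varepsilon.\qquad\square$$

We set $w_Q(q)=0$ when $q$ is not active in $Q$.

## 6. Cycles inside a cube

The following fact is known [5]. We include a proof.

**Lemma 9.** *Let $x,y$ be vertices of the $d$-dimensional hypercube at odd distance $\delta$. For every even $m$ with $\delta+1\le m\le2^d$, there is an $x$–$y$ path with $m$ vertices.*

*Proof.* We use induction on $d$, the case $d=1$ being trivial.

If $\delta<d$, then $x$ and $y$ lie in a common half of the cube, which settles $m\le2^{d-1}$. For larger $m$, take a Hamilton $x$–$y$ path of that half. Replace one of its edges by a detour through $m-2^{d-1}$ vertices of the other half.

If $\delta=d\ge3$, split the cube along any coordinate. Walk within the half of $x$ to a neighbour of $x$, cross to the other half, and walk to $y$, which is now at distance $d-2$. The two parts can have any even numbers of vertices in $[2,2^{d-1}]$ and $[d-1,2^{d-1}]$, respectively. $\square$

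A *$(q,q')$-switch* is a path in a cube with direction sequence $q,q',q,p,q,q',q$, where $q,q',p$ are distinct. *Toggling* it means replacing this sequence by $q',q,q',p,q',q,q'$. The new path has the same ends and the same eight vertices. So toggling a switch on a cycle $C$ gives another cycle, and it adds $\chi(q')-\chi(q)$ to $A(C)$.

In a good cube, call the first $k$ marker directions the *address directions*, and all other directions *inner*. The *address* of a vertex is its vector of $k$ address coordinates. The vertices with a given address form a *layer*. Put $\lambda_0=2n2^k$.

**Lemma 10.** *Let $Q$ be a good cube. Prescribe between $1$ and $n^2$ edges of $Q$ with inner directions, called ports, whose addresses have pairwise Hamming distance at least 2. Let $\lambda$ be even, with $\lambda_0\le\lambda\le|Q|$. Then $Q$ has a cycle of length $\lambda$ through all the ports. If $Q$ is regular, the cycle can be chosen with the following further properties.*

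1. *Each direction $q$ is used $\lambda w_Q(q)\pm(\varepsilon\lambda+O(\lambda_0))$ times.*
2. *The cycle contains a family of vertex-disjoint switches that avoid the ports. For every ordered pair $q,q'$ of distinct active directions, at least $n^{-5}\lambda$ of them are $(q,q')$-switches.*

*Proof.* Write $\lambda=\sum_zm_z$, where $z$ runs over the $2^k$ addresses and the $m_z$ are even and differ by at most 2. Each $m_z$ is at least $2n$ and at most the size of a layer.

Any ordering $\tau_1,\tau_2,\dots$ of the inner directions defines a *reflected path* from any vertex. Its $j$th step flips $\tau_p$, where $2^{p-1}$ is the largest power of 2 dividing $j$. This is the binary reflected Gray code, so it visits each vertex of the layer once.

Call the two bipartition classes of $Q$ even and odd. Visit the layers along a Hamilton cycle of the $k$-dimensional cube of addresses, beginning with a layer that contains a port. In layer $z$, follow a path with $m_z$ vertices from an even vertex to an odd vertex, and then step to the next layer. The paths are chosen as follows.

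- In a layer with a port, start at the even end of the port. Follow a reflected path whose first edge is the port.
- A layer immediately preceding a port layer contains no port. Its even first vertex and its odd last vertex are both prescribed. Join them using Lemma 9.
- In every other layer, called *ordinary*, follow a reflected path from the entry vertex.

This gives a cycle of length $\lambda$ through all the ports.

Now let $Q$ be regular. In each ordinary layer, choose the first $k$ directions of the ordering independently according to Lemma 8. At most $2n^2$ layers are not ordinary. By Hoeffding's inequality and a union bound, there is a choice such that:

- for all $p\le k$ and all $q$, we have $\tau_p=q$ in $2^kw_Q(q)\pm2^{2k/3}$ ordinary layers;
- every ordered pair of distinct active directions equals $(\tau_1,\tau_2)$ in at least $2^k/(2n^4)$ ordinary layers.

An ordinary layer uses $\tau_p$ exactly $\lambda2^{-k}2^{-p}+O(1)$ times. The steps with $p>k$, the steps in non-ordinary layers, and the steps between layers number at most $\varepsilon\lambda+O(2^k)$ in total. Summing over $p\le k$ gives property 1.

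Divide the path in each ordinary layer into consecutive blocks of eight vertices, starting at its first vertex. Each complete block is a $(\tau_1,\tau_2)$-switch, and there are at least $\lambda2^{-k}/9$ complete blocks. This gives property 2. $\square$

## 7. Covering the bad triangulations

The next lemma covers $\mathcal B$. It also lets us control the parity of the final cycle.

**Lemma 11.** *There are an edge $\rho$ of $G_n[\mathcal B]$ and an edge $\rho'$ of a good cube, with active direction, that are opposite in a 4-cycle. Moreover, $G_n[\mathcal B]$ has cycles through $\rho$ of each of the lengths $2$, $9$, $|\mathcal B|-1$ and $|\mathcal B|$.*

*Proof.* We use the recursive structure of triangulations described by Hurtado and Noy [3].

Let $x$ be a triangulation of the polygon $1,\dots,t$. Let $1=a_0<\dots<a_m=t-1$ be the neighbours of $t$, so that $m=m(x)$ is the number of triangles at $t$. For $0\le j\le m$, form a triangulation $x_j$ of the $(t+1)$-gon as follows. Replace $t$ by $t+1$ in the triangles $\{a_{i-1},a_i,t\}$ with $i\le j$, and add the triangle $\{a_j,t,t+1\}$. Then $m(x_j)=j+1$.

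The paths $P(x)=x_0x_1\cdots x_m$ partition the vertices of $G_{t+1}$. The edge $x_{j-1}x_j$ arises by expanding the triangle $\{a_{j-1},a_j,t\}$ to a quadrilateral. For adjacent $x,x'$ we have two facts.

**(E1)** The first vertices of $P(x)$ and $P(x')$ are adjacent, and so are their last vertices. Indeed, each arises by attaching a fixed ear, after relabelling in the second case.

**(E2)** Each triangle at $t$ common to $x$ and $x'$ gives edges of $P(x)$ and $P(x')$ that are opposite in a 4-cycle, because the flip takes place outside that triangle. If $m(x')=m(x)+1$, the flip destroys only one triangle of $x$ at $t$. In that case $m(x)-1$ distinct edges of $P(x)$ have this property.

**Step 1: a spanning tree of maximum degree at most 3.** For $\lceil n/2\rceil\le t\le n$, let $\mathcal B_t$ be the set of triangulations of the $t$-gon with fewer than $\sqrt n$ markers. All marker vertices are less than $\lceil n/2\rceil$. Hence $\mathcal B_{t+1}$ is the union of the paths $P(x)$ with $x\in\mathcal B_t$.

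The graph $G_t[\mathcal B_t]$ is connected. Indeed, flips that create a diagonal at $t$ lead to the fan at $t$, and they never create a marker.

Suppose that $G_t[\mathcal B_t]$ has a spanning tree of maximum degree $\Delta$. Colour its edges properly with $1,\dots,\Delta$. Using (E1), lift the edges of odd colour to the first vertices of the paths, and those of even colour to the last vertices. Together with the paths, they form a spanning tree of $G_{t+1}[\mathcal B_{t+1}]$ of maximum degree at most $\lceil\Delta/2\rceil+1$.

Start with $t=\lceil n/2\rceil$ and $\Delta\le n$. The maximum degree falls to at most 3 within $O(\log n)$ steps and stays so. Thus $G_{n-3}[\mathcal B_{n-3}]$ has a spanning tree $\mathcal T$ of maximum degree at most 3 in which the interior vertices of the paths $P(x)$ have degree 2.

**Step 2: a cycle above each triangulation of the $(n-3)$-gon.** Let $y$ be such a triangulation, and put $m=m(y)$. Write $y_{j,i}=(y_j)_i$. The set $Y(y)$ of descendants of $y$ in $G_n$ is partitioned into the *rows*
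$$R_{j,i}=P(y_{j,i})\qquad(0\le j\le m,\ \ 0\le i\le j+1).$$
The row $R_{j,i}$ is a path with $i+2$ vertices.

For each $j$, pair $R_{j,j+1}$ with $R_{j,j}$, then $R_{j,j-1}$ with $R_{j,j-2}$, and so on. By (E1), each pair forms a cycle. For odd $j$, the single edge $R_{j,0}$ is left over, and we regard it as a cycle of length 2. Now make the following merges.

- **(a)** Whenever $i\ge1$ and the rows $R_{j,i}$, $R_{j,i+1}$ belong to different pairs, merge along them by (E2). This uses each row at most once, and it uses neither $R_{j,0}$ nor $R_{j,j+1}$.
- **(b)** For $j=0,\dots,m-1$ in turn, merge along $R_{j,j+1}$ and $R_{j+1,j+2}$. Here $y_{j,j+1}$ and $y_{j+1,j+2}$ are adjacent by (E1), and (E2) offers $j+1$ choices. At most one of them has been lost in an earlier merge, and none if $j=0$.
- **(c)** For odd $j$, merge along the edges $R_{j,0}$ and $R_{j-1,0}$. They are opposite in a 4-cycle by two applications of (E1).

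The result is a Hamilton cycle of $Y(y)$. It contains the following three distinct edges:

- $\rho_1(y)$, joining the first vertices of $R_{m,m}$ and $R_{m,m+1}$;
- $\rho_2(y)$, joining their last vertices;
- $\rho_3(y)=R_{m,0}$.

If $y$ and $y'$ are adjacent, then $\rho_i(y)$ and $\rho_i(y')$ are opposite in a 4-cycle for each $i$. To see this, note that the last vertices $z$ of $P(y)$ and $z'$ of $P(y')$ are adjacent. For $i=3$, apply (E1) twice more. For $i=1,2$, note that $z$ and $z'$ share the triangle $\{n-4,n-3,n-2\}$. By (E2), the last edges of $P(z)$ and $P(z')$ are opposite in a 4-cycle, and (E1) lifts this 4-cycle to $G_n$ in the two required ways.

If $m=2$, there is also a cycle through $\rho_1(y)$ and $\rho_2(y)$ that misses exactly one vertex of $Y(y)$. Replace the initial 5-cycle on $R_{0,0}\cup R_{0,1}$ by two cycles of length 2, namely $R_{0,0}$ and the edge of $R_{0,1}$ used in (b). Make the merges (a)–(c), and then merge along $R_{1,0}$ and $R_{2,0}$.

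**Step 3: joining these cycles.** Call $y$ *special* if it contains the triangles $\{1,n-8,n-3\}$ and $\{n-8,n-4,n-3\}$. Then $m(y)=2$, and $y$ is an interior vertex of its path $P(x)$. The edge $\rho_1(y)$ has direction $\{n-4,n-3,n-2,n-1\}$. This quadrilateral borders the triangle $\{n-8,n-4,n-1\}$, so it is active.

The special triangulations induce a connected graph, which is a product of two flip graphs. Some of them have no markers and some have all markers. So there are adjacent special triangulations $y^*\in\mathcal B_{n-3}$ and $y^+\notin\mathcal B_{n-3}$. Put $\rho=\rho_1(y^*)$ and $\rho'=\rho_1(y^+)$. Choose also a special $y^\circ\in\mathcal B_{n-3}$ different from $y^*$.

Both $y^*$ and $y^\circ$ have degree 2 in $\mathcal T$. Colour the edges of $\mathcal T$ properly with $1,2,3$ so that 1 is missing at $y^*$ and 3 is missing at $y^\circ$. To do so, colour the path from $y^*$ to $y^\circ$ with $2,1,2,1,\dots$, and extend outwards.

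For each edge $yy'$ of $\mathcal T$ of colour $i$, merge along $\rho_i(y)$ and $\rho_i(y')$. This gives a cycle through $\rho$ on all of $\mathcal B$. Using the shorter cycle in $Y(y^\circ)$ gives length $|\mathcal B|-1$. The rows $R_{2,2}$ and $R_{2,3}$ of $Y(y^*)$ give length 9, and doubling $\rho$ gives length 2. $\square$

## 8. Proof of Theorem 2

Call two distinct thin quadrilaterals *compatible* if they are simultaneously active in at least $n^{-20}N$ triangulations. Write $\mathbf 1_e$ for the unit vector of a diagonal $e$.

**Lemma 12.** *For all diagonals $e,f$, the vector $\mathbf 1_e-\mathbf 1_f$ is a sum of $O(n^2)$ vectors $\chi(q')-\chi(q)$ with $q,q'$ compatible.*

*Proof.* Form a graph on the diagonals by joining the two diagonals of each thin quadrilateral. The first thin type joins $\{i,i+\ell\}$ to $\{i+1,i+\ell+1\}$. The second joins $\{i,i+\ell\}$ to $\{i+1,i+\ell+2\}$ for $2\le\ell\le n-4$. So this graph is connected. It contains the 5-cycle
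$$\{0,3\},\ \{1,5\},\ \{3,6\},\ \{2,5\},\ \{1,4\}.$$
Hence $e$ and $f$ are joined by a walk of even length $O(n^2)$. The alternating sum along this walk writes $\mathbf 1_e-\mathbf 1_f$ as a sum of $O(n^2)$ differences $\chi(q')-\chi(q)$ with $q,q'$ thin.

It now suffices to find, for any thin $q,q'$, a quadrilateral $p$ compatible with both. Each of $q,q'$ can be forced to be active by prescribing it and at most two neighbouring triangles. Fix these two configurations, which use at most 12 vertices in all. Choose consecutive vertices $i,\dots,i+7$ avoiding them.

The quadrilateral $p=\{i,\dots,i+3\}$ is active whenever the triangle $\{i,i+3,i+7\}$ is present, and this triangle crosses neither configuration. So $p$ and $q$ are both active in every triangulation containing a certain set of at most 11 noncrossing diagonals. The number of such triangulations is a product of at most 12 Catalan numbers, and it is $\Omega(4^nn^{-18})\ge n^{-20}N$. The same holds for $p$ and $q'$. $\square$

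Now let $L$ and $b=(b_e)$ be as in Theorem 2.

**Step 1: distributing the length over few cubes.** Consider the real vectors $(\mu_Q)$ indexed by the regular cubes, with $0\le\mu_Q\le|Q|$. Require the linear forms
$$\sum_Q\mu_Qw_Q(q)\quad(q\text{ thin}),\qquad\sum_{Q:\ q,q'\text{ active in }Q}\mu_Q\quad(q,q'\text{ compatible})$$
to take the same values as at the point $\mu_Q=L|Q|/N$. These are at most $n^5$ equations, and they define a nonempty polytope.

Take a vertex $\mu$ of this polytope. At most $n^5$ of its coordinates lie strictly between their bounds. So its support has at most $n^5+L2^{-\sqrt n}$ elements. By Lemmas 7 and 8,
$$\sum_Q\mu_Q=L\pm\varepsilon L,\qquad\sum_Q\mu_Q\sum_qw_Q(q)\frac{\chi(q)}2=\frac LD\mathbf 1\pm\varepsilon L.\tag{6}$$
For compatible $q,q'$ we also have
$$\sum_{Q:\ q,q'\text{ active in }Q}\mu_Q\ge\tfrac12n^{-20}L.\tag{7}$$
Put $\mu_Q=0$ for the cubes that are not regular.

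**Step 2: a connected family of cubes.** Take the support of $\mu$ and the cube containing the edge $\rho'$ of Lemma 11. Add at most $L2^{-\sqrt n}+1$ further good cubes, so that the total number of vertices is at least $\min\{L,\,N-|\mathcal B|\}$.

Fix a triangulation $T^*$ containing all the markers. Any good triangulation $T$ is joined to $T^*$ by at most $2n$ flips that keep the markers of $T$: in each region cut out by these markers, pass through a fan. For each cube chosen so far, add the cubes met by one such path.

We obtain a connected family $\mathcal S$ of good cubes with
$$|\mathcal S|=O\big(n^6+nL2^{-\sqrt n}\big).$$
Since $L\ge2^{n/5}$, this gives
$$\lambda_0|\mathcal S|\le\varepsilon L.\tag{8}$$

**Step 3: fixing the lengths.** Use Lemma 11 to choose a cycle $C_0$ through $\rho$ whose length has the parity of $L$. Take length 2 or 9 if $L\le N/2$, and length $|\mathcal B|-1$ or $|\mathcal B|$ otherwise. In both cases $|C_0|\le\varepsilon L$.

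We claim that $L-|C_0|\le\sum_{Q\in\mathcal S}|Q|$. This is clear if the sum is at least $L$. Otherwise the sum equals $N-|\mathcal B|$, and $L>N/2$. Then $L-|C_0|\le N-|\mathcal B|+1$. Both $L-|C_0|$ and $N-|\mathcal B|$ are even, which proves the claim.

For $Q\in\mathcal S$, round $\mu_Q$ to a nearest even integer $\lambda_Q\in[\lambda_0,|Q|]$. Then adjust these integers in steps of 2, all in the same direction and within their intervals, until
$$|C_0|+\sum_{Q\in\mathcal S}\lambda_Q=L.$$
The claim and (8) make this possible. By (6) and (8),
$$\sum_{Q\in\mathcal S}|\lambda_Q-\mu_Q|\le\varepsilon L.\tag{9}$$

**Step 4: choosing the ports.** Declare $\rho'$ a port. Fix a spanning tree of $\mathcal S$, and treat its edges $QQ'$ one at a time.

Take $T,T',F$ as in Lemma 6. Since $|F|\ge\sqrt n-6>2k$, some $q\in F$ is inner in both cubes. Flip a uniformly random subset of $F$ in both $T$ and $T'$. The edges of direction $q$ at the two resulting vertices are opposite in a 4-cycle.

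In each of the two cubes, the address of this edge is uniform on a set of at least $2^{k-6}$ addresses. At most $(64n+1)(k+1)$ addresses are within distance 1 of an earlier port. So some choice avoids these addresses in both cubes, and we declare its two edges ports. In the end every cube of $\mathcal S$ has between 1 and $64n+1$ ports.

**Step 5: an almost correct cycle.** Apply Lemma 10 to each $Q\in\mathcal S$ with length $\lambda_Q$. Merge the resulting cycles along the ports of the spanning tree. Then merge with $C_0$ along $\rho$ and $\rho'$. This gives a single cycle $C$ of length $L$, using $|\mathcal S|$ merges.

By (9), the cubes that are not regular contribute total length at most $\varepsilon L$. Lemma 10(1), together with (6), (8) and (9), therefore gives
$$A(C)=\frac LD\mathbf 1\pm\varepsilon L .$$

The switches of Lemma 10(2) avoid the ports, so they all survive in $C$. They are pairwise vertex-disjoint. By (7) and (9), they include at least $n^{-26}L$ many $(q,q')$-switches for each ordered compatible pair $q,q'$.

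**Step 6: exact correction.** The integer vector $b-A(C)$ has coordinate sum zero and $\ell^1$-norm at most $n^{-38}L$. By Lemma 12, it is a sum of $O(n^{-36}L)$ vectors $\chi(q')-\chi(q)$ with $q,q'$ compatible.

This is fewer than the number of switches available for any single ordered pair. For each summand, toggle a separate $(q,q')$-switch. The result is a cycle of length $L$ with insertion vector exactly $b$. This proves Theorem 2. $\square$

Theorem 1 follows from Proposition 4 when $r\le2^{n/5}$, and from Theorem 2 with $L=rD$ when $2^{n/5}<r\le N/D$. Corollary 3 is the case $L=N$ with all $b_e\in\{\lfloor N/D\rfloor,\lceil N/D\rceil\}$.
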